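\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Si}{Si}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\A{\mathcal{A}}
\def\op{\textup{op}}

\begin{document}
\title[Sharp kinetic energy inequalities]{Sharp kinetic energy inequalities and an explicit blowup threshold for infinite systems of nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in the kinetic energy inequality for orthogonal systems, in every dimension $d\ge3$ and for an explicit range of exponents. In this range the extremizer is unique up to symmetries and consists of one particle, the ground state of the scalar equation. Near the Lieb--Thirring endpoint, on the contrary, its rank tends to infinity. For the cubic problem in $\R^3$ we strengthen Keller's sharp bound on the lowest eigenvalue by a term containing the second one. It follows that the one-particle constant is optimal for systems of arbitrary total mass in which one wave function is at least eight times as heavy as each of the others. For such infinite systems, the threshold between global existence and blowup is the scalar threshold of Holmer and Roudenko, with the total mass replaced by the largest individual mass.
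\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup of the problem}
Consider the focusing cubic system
\begin{equation}\label{CNLS}
i\partial_t\phi_j+\Delta\phi_j+\rho\phi_j=0,\qquad \rho=\sum_{j=1}^\infty|\phi_j|^2,
\end{equation}
on $\R\times\R^3$, with mutually orthogonal initial data. The operator $\gamma=\sum_j|\phi_j\rangle\langle\phi_j|$ has density $\rho_\gamma=\rho$. Its eigenvalues $n_1\ge n_2\ge\cdots$ are the individual masses $\|\phi_j\|_2^2$. They are conserved, and so is the energy
$$\E(\gamma)=\frac12T(\gamma)-\frac14\int\rho_\gamma^2,\qquad T(\gamma):=\Tr\sqrt{-\Delta}\,\gamma\sqrt{-\Delta}.$$

The two parts of the energy are compared by the \emph{kinetic energy inequality}. For $d\ge3$, $\frac{d+2}d\le q\le\frac d{d-2}$ and bounded $\gamma\ge0$ on $L^2(\R^d)$, it reads
\begin{equation}\label{KE}
\|\rho_\gamma\|_q\le C_{KE}(q)\,\|\gamma\|_{\op}^{1-\theta}\,T(\gamma)^\theta,\qquad\theta=\frac d{2q'},
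\end{equation}
where $C_{KE}(q)$ is the best constant. The case $q=\frac{d+2}d$ is the Lieb--Thirring inequality \cite{LT}. On operators of rank one, \eqref{KE} becomes the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|u\|_{2q}^2\le C_{GN}(q)\,\|u\|_2^{2(1-\theta)}\|\nabla u\|_2^{2\theta}.
\end{equation}
For $q<\frac d{d-2}$, the extremizers of \eqref{GN} are the multiples, translates and dilates of the positive radial $H^1$ solution $Q$ of $-\Delta Q+Q=Q^{2q-1}$ \cite{We1,Kw}.

Hong, Kwon and Yoon \cite{HKY} proved that \eqref{KE} has an extremizer $\mathcal Q\ge0$ whenever $\frac{d+2}d<q<\frac d{d-2}$. They also showed that $\mathcal Q$ separates global solutions of \eqref{CNLS} from blowup solutions. Since $\mathcal Q$ comes from a compactness argument, their work leaves open what it is, how many particles it contains, and where the threshold lies. We address these questions.

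\subsection{Sharp kinetic energy inequalities}
We parametrize the non-endpoint exponents by
$$\kappa:=q'-\frac d2\in(0,1).$$
The Sobolev endpoint is $\kappa=0$, and the Lieb--Thirring endpoint is $\kappa=1$.

\begin{theorem}[Identification of the extremizer]\label{main1}
Let $d\ge3$.
\begin{enumerate}
\item (One particle) Suppose that
$$0<\kappa\le\kappa_d:=\min\Big\{\frac14,\frac2{d+2}\Big\}.$$
Then $C_{KE}(q)=C_{GN}(q)$. The non-negative extremizers of \eqref{KE} are exactly the operators $|u\rangle\langle u|$ with $u=cQ(\lambda(\cdot-y))$, where $c,\lambda>0$ and $y\in\R^d$.
\item (Many particles) For every $N$, all non-negative extremizers have rank larger than $N$ if $\kappa$ is close enough to $1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The condition in (1) is $q\ge\frac73,\frac95,\frac{11}7$ for $d=3,4,5$, and $q\ge\frac{d^2+2d+4}{d^2}$ for $d\ge6$. For $d\ge6$ it covers the whole range in which \cite{HKY} shows $\Tr\mathcal Q<\infty$. By duality, (1) says that the negative eigenvalues of $-\Delta-V$ satisfy
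$$\sum_j|\lambda_j|\le\Big(L^{(1)}_{\kappa,d}\int V_+^{\kappa+\frac d2}\Big)^{1/\kappa},$$
where $L^{(1)}_{\kappa,d}$ is the best constant in the same bound for $|\lambda_1|$ alone.
\end{remark}

The exponent of the system \eqref{CNLS} is $\kappa=\frac12$, and it needs a different argument. For compact $\gamma\ge0$ we define the effective mass
\begin{equation}\label{m}
m(\gamma):=\min\Big\{\max(n_1,8n_2),\ \Big(\sum_jn_j^2\Big)^{1/2},\ \frac{21}{16}n_1\Big\}.
\end{equation}

\begin{theorem}[The cubic case]\label{main2}
Every compact operator $\gamma\ge0$ on $L^2(\R^3)$ satisfies
\begin{equation}\label{cubic}
\|\rho_\gamma\|_2\le C_{GN}(2)\,m(\gamma)^{1/4}\,T(\gamma)^{3/4},
\end{equation}
and equality holds for $\gamma=|Q\rangle\langle Q|$. In particular:
\begin{enumerate}
\item among all operators with $n_2\le n_1/8$, whatever their rank or trace, the best constant in \eqref{KE} is $C_{GN}(2)$;
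\item if the operator norm is replaced by the Hilbert--Schmidt norm, the best constant among all operators is $C_{GN}(2)$.
\end{enumerate}
\end{theorem}

\begin{remark}
We expect that $C_{KE}(2)=C_{GN}(2)$ in $\R^3$ with no restriction on $n_2$, but we do not prove this. Without the restriction, \eqref{cubic} gives only $C_{GN}(2)\le C_{KE}(2)<1.071\,C_{GN}(2)$. We do not claim that $\kappa_d$ is optimal either.
\end{remark}

We now compare these results with earlier work. In one dimension, the identity $C_{KE}=C_{GN}$ follows from the recent solution of the one-dimensional Lieb--Thirring conjecture, by Read and Schulz \cite{RS} for $\kappa=1$ and in \cite{OAI} for the other exponents. For $d\ge4$ that route is closed. Indeed, Frank, Gontier and Lewin \cite{FGL1,FGL2} showed that the one-particle constant is never optimal for $\sum_j|\lambda_j|^\kappa$ when $\kappa>\max\{0,2-\frac d2\}$. Theorem \ref{main1} (2) is a short consequence of their result. We are not aware of a published determination of $C_{KE}(q)$ for a non-endpoint exponent in dimension $d\ge3$.

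To prove Theorem \ref{main1} (1), we show that the potential generated by an extremizer is too weak to hold two states. The lower bound for such a potential is the nodal domain estimate of Glaser, Grosse and Martin \cite{GGM}; see also \cite{FGL2}. The upper bound combines extremality with the Lieb--Thirring constant of \cite{RS}.

For the cubic exponent this comparison fails, already for the potential $Q^2$. We replace it by a two-eigenvalue inequality (Theorem \ref{two}), which is our main analytic tool. Its proof separates high and low frequencies, an idea familiar from Rumin's proof of \eqref{KE} \cite{Ru}. High frequencies are controlled by a finite-amplitude form of Weinstein's second variation argument \cite{We2}. Low frequencies are controlled by a trace from which the contribution of the ground state is subtracted. No approximation of the profile of $Q$ is needed.

\subsection{Global existence versus blowup with an explicit threshold}
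Now let $d=3$ and $q=2$. Put $M(Q)=\|Q\|_2^2$ and $E(Q)=\frac12\|\nabla Q\|_2^2-\frac14\|Q\|_4^4$.

\begin{theorem}[Dichotomy]\label{main3}
Let $\gamma_0\ge0$ satisfy $\Tr\gamma_0+T(\gamma_0)<\infty$ and
$$m(\gamma_0)\,\E(\gamma_0)<M(Q)E(Q).$$
Let $\gamma(t)$ be the maximal solution of \eqref{CNLS} with initial data $\gamma_0$.
\begin{enumerate}
\item If $m(\gamma_0)T(\gamma_0)<M(Q)\|\nabla Q\|_2^2$, then this inequality persists and the solution is global.
\item If $m(\gamma_0)T(\gamma_0)>M(Q)\|\nabla Q\|_2^2$, then this inequality persists. If moreover $\int|x|^2\rho_{\gamma_0}<\infty$, the solution blows up in finite time in both directions.
\end{enumerate}
\end{theorem}

\begin{remark}
For one particle this is the theorem of Holmer and Roudenko \cite{HR}. The usual threshold for coupled systems involves the total mass $\sum_jn_j$; see for instance \cite{MT}. Here the total mass may be arbitrarily large, and $m(\gamma_0)=n_1$ as soon as $n_2\le n_1/8$. For the threshold of \cite{HKY}, where $\|\mathcal Q\|_{\op}=1$, Theorem \ref{main2} gives
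$$\tfrac{16}{21}M(Q)E(Q)\le\E(\mathcal Q)\le M(Q)E(Q).$$
\end{remark}

\subsection{Organization of the paper}
Section 2 collects the known inequalities that we use. Section 3 proves the two-eigenvalue inequality. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections 4, 5 and 6. Section 4 is independent of Section 3.

\subsection{Notations}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, and
$$e_k(f):=\|\nabla f\|_2^2+k^2\|f\|_2^2,\qquad G_k:=(-\Delta+k^2)^{-1}.$$
The negative eigenvalues of $-\Delta-V$ are $-k_1^2\le-k_2^2\le\cdots$, with $k_j=0$ if there are fewer than $j$ of them. Finally,
$$I(s):=\int_{\R^d}\frac{dx}{(1+|x|^2)^{s}}=\pi^{d/2}\,\frac{\Gamma(s-\frac d2)}{\Gamma(s)},\qquad w_s:=(1+|x|^2)^{-s}.$$
Thus $\|w_s\|_p^p=I(ps)$ and $\|\nabla w_s\|_2^2=4s^2\big(I(2s+1)-I(2s+2)\big)$.

\section{Preliminaries}

\subsection{Lieb--Thirring inequalities}
Read and Schulz \cite{RS} proved that, in every dimension,
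\begin{equation}\label{RS}
\sum_jk_j^2\le\frac2{\sqrt3}\,\frac1{(4\pi)^{d/2}\Gamma(2+\frac d2)}\int V_+^{1+\frac d2}.
\end{equation}
By the standard duality, this is equivalent to
\begin{equation}\label{LT}
T(\gamma)\ge K\int\rho_\gamma^{1+\frac2d}\quad(0\le\gamma\le1),\qquad K:=\Big(\frac34\Big)^{\frac1d}\frac{4\pi d}{d+2}\,\Gamma\Big(1+\frac d2\Big)^{\frac2d}.
\end{equation}

Hundertmark, Laptev and Weidl \cite{HLW} proved that $\Tr(-\partial_t^2-\mathcal V)_-^{1/2}\le\frac12\int\Tr\mathcal V(t)\,dt$ for operator-valued potentials $\mathcal V\ge0$ on the line. Following the lifting argument of Laptev and Weidl \cite{LW}, we apply this to $\mathcal V(t)=(-\Delta_{\R^2}-V(t,\cdot))_-$ and then use \eqref{RS} with $d=2$. This gives
\begin{equation}\label{half}
\sum_jk_j\le\frac1{8\sqrt3\,\pi}\int_{\R^3}V^2,\qquad0\le V\in L^2(\R^3).
\end{equation}

\subsection{Sharp scalar inequalities}
The Sobolev inequality \cite[Theorem 8.3]{LL} is
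\begin{equation}\label{Sob}
\|\nabla f\|_2^2\ge S\|f\|_{\frac{2d}{d-2}}^2,\qquad S=d(d-2)\,I(d)^{2/d}.
\end{equation}
A special case of the sharp Young inequality in $\R^3$ \cite[Theorem 4.2]{LL} is
\begin{equation}\label{Young}
\Big|\iint g(x)F(x-y)g(y)\,dx\,dy\Big|\le8\cdot3^{-9/4}\,\|F\|_2\|g\|_{4/3}^2.
\end{equation}

For $d=3$ and $q=2$, put $\A:=\|Q\|_4^4$. The Pohozaev identities give $\|Q\|_2^2=\A/4$ and $\|\nabla Q\|_2^2=3\A/4$. Hence $C_{GN}(2)^2=16/(3\sqrt3\,\A)$, and \eqref{GN} implies
\begin{equation}\label{GNk}
\|f\|_4^4\le\frac{e_k(f)^2}{\A k},\qquad k>0.
\end{equation}
The function $w_{3/2}$ has $\|w_{3/2}\|_2^2=\frac{\pi^2}4$, $\|\nabla w_{3/2}\|_2^2=\frac{27\pi^2}{64}$ and $\|w_{3/2}\|_4^4=\frac{7\pi^2}{128}$. Inserting it in \eqref{GN}, we find
\begin{equation}\label{Abound}
\A\le\frac{54\pi^2}7.
\end{equation}

\subsection{The cost of a second state}

\begin{lemma}\label{nodal}
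\begin{enumerate}
\item Let $d\ge3$ and $0\le V\in L^{d/2}(\R^d)$. If $\|\nabla f\|_2^2\le\int V|f|^2$ on a two-dimensional subspace of $\dot H^1$, then $\|V\|_{d/2}\ge2^{2/d}S$.
\item If $0\le V\in L^2(\R^3)$, then $\int V^2\ge\A\max\{k_1,2k_2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The form $\int V|f|^2$ is compact on $\dot H^1$, and its two largest eigenvalues satisfy $\nu_1\ge\nu_2\ge1$. Choose real orthogonal eigenfunctions $v_1\ge0$ and $v$. Then $v_1=\nu_1^{-1}G_0(Vv_1)>0$. Since $\int Vv_1v=0$ and $Vv\neq0$, both parts $v_\pm$ are non-zero. Testing $-\nu_2\Delta v=Vv$ against them gives
$$S\|v_\pm\|_{\frac{2d}{d-2}}^2\le\|\nabla v_\pm\|_2^2\le\int Vv_\pm^2\le\|V\mathbf 1_{\{\pm v>0\}}\|_{\frac d2}\|v_\pm\|_{\frac{2d}{d-2}}^2.$$
So each of two disjoint sets contributes at least $S^{d/2}$ to $\int V^{d/2}$.

(2) If $f\ne0$ and $e_k(f)=\int Vf^2$, then \eqref{GNk} and the Cauchy--Schwarz inequality give $\int_{\{f\ne0\}}V^2\ge\A k$. Apply this to the ground state, and to the positive and negative parts of a real second eigenfunction.
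\end{proof}

\section{A two-eigenvalue inequality}

The bound $k_1\le\A^{-1}\int V^2$ in Lemma \ref{nodal} is Keller's inequality, and $V=Q^2$ gives equality. We show that the second eigenvalue can be added without changing the constant.

\begin{theorem}[Two-eigenvalue inequality]\label{two}
For every $0\le V\in L^2(\R^3)$,
\begin{equation}\label{eq:two}
k_1+\frac{k_2}{19}\le\frac1\A\int V^2.
\end{equation}
\end{theorem}

\begin{remark}
Taking $V=Q^2$, we see that $-\Delta-Q^2$ has no second negative eigenvalue. This is part of the gap property of the linearized cubic equation, which Costin, Huang and Schlag \cite{CHS} proved by means of an accurate approximation of $Q$.
\end{remark}

\begin{proof}
All functions in this proof are real. Suppose that \eqref{eq:two} fails. By Lemma \ref{nodal} (2) we have $k:=k_2>0$. After scaling we may assume that
$$k_1=1,\qquad\int V^2=(1+\epsilon)\A,\qquad0\le\epsilon<\frac k{19}.$$
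The same lemma gives $2k\le1+\epsilon$, so
\begin{equation}\label{small}
k<\frac{19}{37},\qquad\epsilon<\frac1{37}.
\end{equation}

Let $u>0$ be the ground state of $-\Delta-V$, normalized by $\int u^4=\int Vu^2$. Call this number $A$. Then $e_1(u)=A$, and \eqref{GNk} shows that $A=(1+\delta)\A$ with $\delta\ge0$. The function $W:=V-u^2$ is orthogonal to $u^2$. Therefore
\begin{equation}\label{W}
\|W\|_2^2=(\epsilon-\delta)\A,\qquad0\le\delta\le\epsilon.
\end{equation}
We will show that $-\Delta-V+k^2$ is strictly positive on the hyperplane
$$X:=\Big\{f\in H^1:\int Vuf=0\Big\},$$
which is the orthogonal complement of $u$ for the form $e_1$. By the min-max principle, this contradicts $k_2=k$.

\medskip
\noindent\textbf{Step 1. Second variation at finite amplitude.}
We claim that
\begin{equation}\label{mu1}
\int u^2f^2\le\mu_1e_1(f)\quad(f\in X),\qquad\mu_1:=\frac{1+\delta+\sqrt\delta}3<0.4.
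\end{equation}
Normalize $e_1(f)=A$ and write $\int u^2f^2=\mu A$. The Cauchy--Schwarz inequality gives $\int f^4\ge\mu^2A$. We apply \eqref{GNk}, with parameter $1$, to $u\pm\sqrt s\,f$ and average over the two signs. This yields
$$1+6\mu s+\mu^2s^2\le(1+\delta)(1+s)^2,\qquad s>0.$$
If $\mu\le\frac13$, there is nothing to prove. Otherwise $\mu^2>\delta$, and so $6\mu\le2(1+\delta)+\delta/s+s$. Optimizing in $s$ proves \eqref{mu1}.

We also need a dual form. Let $\|\psi\|_2=1$ and $\int V\psi=0$, so that $\int u^2\psi=-\int W\psi$. For $c\in\R$ and $f\in X$,
$$\Big|\int u\psi\,(cu+f)\Big|\le|c|\|W\|_2+\sqrt{\mu_1e_1(f)}\le\Big(\frac{\|W\|_2^2}A+\mu_1\Big)^{1/2}e_1(cu+f)^{1/2}.$$
Every element of $H^1$ has the form $cu+f$. Hence, by \eqref{W},
\begin{equation}\label{high}
\langle u\psi,G_1u\psi\rangle\le\mu_1+\epsilon-\delta.
\end{equation}

\medskip
\noindent\textbf{Step 2. The low frequency kernel.}
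Let $D\ge0$ be the Fourier multiplier with symbol
$$\Big(\frac1{|\xi|^2}-\frac{4/3}{1+|\xi|^2}\Big)_+=\frac{h(|\xi|)}{|\xi|^2},\qquad h(t):=\frac{(1-t^2/3)_+}{1+t^2}.$$
By construction,
\begin{equation}\label{split}
G_0\le\tfrac43G_1+D.
\end{equation}
The kernel of $D$ is $\frac1{4\pi}p(|x-y|)$, where
$$p(r)=\frac2\pi\int_0^{\sqrt3}h(t)\frac{\sin tr}{tr}\,dt.$$
Direct integration gives $\int_0^{\sqrt3}h=\frac{4\pi}9-\frac1{\sqrt3}$ and $\int_0^{\sqrt3}t^2h=\sqrt3-\frac{4\pi}9$. From $\sin z\ge z-z^3/6$ for $z\ge0$, we obtain
\begin{equation}\label{pnear}
p(r)\ge\tau(1-0.07r^2),\qquad\tau:=p(0)=\frac89-\frac2{\sqrt3\,\pi}=0.52133\ldots
\end{equation}

For large $r$ we use the sine integral $\Si$. It is non-negative on $[0,\infty)$, and it is at least $\Si(1)\ge\frac{17}{18}$ on $[1,\infty)$. Since $h$ decreases, an integration by parts gives
\begin{equation}\label{pfar}
r\,p(r)=\frac2\pi\int_0^{\sqrt3}\Si(tr)\,|h'(t)|\,dt\ge\frac2\pi\cdot\frac{17}{18}\,h(\tfrac12)>0.44,\qquad r\ge2.
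\end{equation}

Put $b:=3.112$ and $F(r):=\big(\tau be^{-r}-p(r)\big)_+$. For $r\ge2$ we have $\tau bre^{-r}\le2\tau be^{-2}<0.44$, so $F(r)=0$ by \eqref{pfar}. The convex function $be^{-r}-1+0.07r^2$ is negative at $r=1.26$ and at $r=2$. By \eqref{pnear}, $F$ therefore vanishes on $[1.26,2]$ as well. Consequently,
\begin{equation}\label{Fnorm}
\frac{\|F(|\cdot|)\|_{L^2(\R^3)}^2}{4\pi\tau^2}\le\int_0^{1.26}r^2\big(be^{-r}-1+0.07r^2\big)^2dr<0.132.
\end{equation}
The last integral is elementary. To four decimals, the terms containing $e^{-2r}$, $e^{-r}$ and no exponential contribute $1.1169$, $-1.5668$ and $0.5814$.

\medskip
\noindent\textbf{Step 3. Removing the ground state from the trace.}
Let $\psi$ be as in Step 1. The operator $uDu$ is non-negative, and its trace is $\frac\tau{4\pi}\|u\|_2^2$. The vectors $\psi$ and $V/\|V\|_2$ are orthonormal. With $g:=Vu\ge0$, it follows that
$$\langle u\psi,Du\psi\rangle\le\frac\tau{4\pi}\|u\|_2^2-\frac{\langle g,Dg\rangle}{\|V\|_2^2}.$$
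Both terms on the right are quadratic forms in the same non-negative function $g$. Indeed, $u=G_1g$, and the kernel of $G_1^2$ is $e^{-|x-y|}/8\pi$. So the right side equals
$$\frac1{4\pi\|V\|_2^2}\iint g(x)g(y)\Big(\tau\frac{\|V\|_2^2}{8\pi}e^{-|x-y|}-p(|x-y|)\Big)dx\,dy.$$
By \eqref{Abound} and \eqref{small}, $\|V\|_2^2/8\pi\le\frac{27\pi}{28}\cdot\frac{38}{37}<b$. The bracket is therefore at most $F(|x-y|)$. We apply \eqref{Young}, together with \eqref{Fnorm} and $\|g\|_{4/3}^2\le\|V\|_2^2\sqrt A$. Using \eqref{Abound} once more, we get
\begin{equation}\label{low}
\langle u\psi,Du\psi\rangle\le8\cdot3^{-9/4}\,\tau\Big(\frac{0.132\,A}{4\pi}\Big)^{1/2}\le0.315\sqrt{1+\delta}.
\end{equation}

We now combine \eqref{high}, \eqref{split} and \eqref{low}. The terms linear in $\delta$ have a negative total coefficient, so
$$\langle u\psi,G_0u\psi\rangle\le\mu_0:=0.76+\tfrac49\sqrt\delta+\tfrac43\epsilon.$$
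For $0\ne f\in X$ we may take $\psi=uf/\|uf\|_2$. Then $\|uf\|_2=\int u\psi f\le\sqrt{\mu_0}\,\|\nabla f\|_2$, that is,
\begin{equation}\label{mu0}
\int u^2f^2\le\mu_0\|\nabla f\|_2^2,\qquad f\in X.
\end{equation}

\medskip
\noindent\textbf{Step 4. Conclusion.}
Let $0\neq f\in X$. We have $e_k(f)=(1-k^2)\|\nabla f\|_2^2+k^2e_1(f)$ and $\mu_0/\mu_1\ge1.9$. Hence \eqref{mu1} and \eqref{mu0} give
$$\int u^2f^2\le\frac{\mu_0}{1+0.9k^2}\,e_k(f).$$
By \eqref{GNk} and \eqref{W}, we also have $\int Wf^2\le\sqrt{(\epsilon-\delta)/k}\;e_k(f)$. Therefore
$$\frac{\int Vf^2}{e_k(f)}\le\frac{0.76}{1+0.9k^2}+\frac43\epsilon+\frac49\sqrt\delta+\sqrt{\frac{\epsilon-\delta}k}.$$
By \eqref{small}, the first term is at most $0.76-0.55k^2$. The second is at most $0.071k$. By the Cauchy--Schwarz inequality, the sum of the last two is at most
$$\sqrt{\frac\epsilon k\Big(1+\frac{16k}{81}\Big)}\le\frac1{\sqrt{19}}\Big(1+\frac{8k}{81}\Big)\le0.23+0.023k.$$
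The total is at most $0.99+0.094k-0.55k^2<0.995$. Thus $-\Delta-V+k^2$ is strictly positive on $X$, which is the desired contradiction.
\end{proof}

\section{Identification of the extremizer: Proof of Theorem \ref{main1}}

We write $q_0=\frac{d+2}d$ and $\theta_0=\frac d{d+2}$. Since $\theta=\frac d{d+2\kappa}$, we have
$$a:=\frac{1-\theta}{\theta-\theta_0}=\frac{(d+2)\kappa}{d(1-\kappa)}.$$
Define
$$\Theta(q):=C_{KE}(q)^{1+a}K^{a\theta_0}.$$

\subsection{The potential of an extremizer}

\begin{lemma}\label{criterion}
Suppose that $0<\kappa\le\frac2{d+2}$ and
\begin{equation}\label{crit}
2^{2/d}\,\theta\,\Theta(q)\,S>1.
\end{equation}
Then every non-negative extremizer of \eqref{KE} has rank one.
\end{lemma}

\begin{proof}
Let $\gamma\ge0$ be an extremizer. Put $\rho=\rho_\gamma$, $T=T(\gamma)$, $C=C_{KE}(q)$ and $V=\rho^{q-1}$. Since $q\theta>1$, we can multiply $\gamma$ by a constant and dilate it so that $\|\gamma\|_{\op}=1$ and $T=\theta\int\rho^q$.

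If $f\in\operatorname{Ran}\gamma^{1/2}$, then $0\le\gamma-s|f\rangle\langle f|\le1$ for small $s>0$. In particular, $f\in H^1$ and $s|f|^2\le\rho$. By \eqref{KE},
$$\int(\rho-s|f|^2)^q\le C^q\big(T-s\|\nabla f\|_2^2\big)^{q\theta},$$
with equality at $s=0$. Differentiating at $s=0$ gives
\begin{equation}\label{nonpos}
\|\nabla f\|_2^2\le\int V|f|^2,\qquad f\in\operatorname{Ran}\gamma^{1/2}.
\end{equation}

Next, $\|V\|_{d/2}=\|\rho\|_r^{q-1}$ with $r=\frac d2(q-1)$. The assumption on $\kappa$ says precisely that $q_0\le r<q$. By H\"older's inequality,
$$\|V\|_{d/2}\le\|\rho\|_q^{q-1}\Big(\frac{\|\rho\|_{q_0}}{\|\rho\|_q}\Big)^a.$$
Extremality and the normalization give $\|\rho\|_q=CT^\theta$ and $\|\rho\|_q^{q-1}=T^{1-\theta}/(\theta C)$. By \eqref{LT}, $\|\rho\|_{q_0}\le(T/K)^{\theta_0}$. The powers of $T$ cancel, and we obtain
$$\|V\|_{d/2}\le\frac1{\theta\,\Theta(q)}<2^{2/d}S.$$
By \eqref{nonpos} and Lemma \ref{nodal} (1), $\operatorname{Ran}\gamma^{1/2}$ is one-dimensional.
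\end{proof}

\begin{lemma}\label{mono}
The function $q\mapsto\theta\,\Theta(q)$ is non-decreasing.
\end{lemma}

\begin{proof}
Put $c_0=K^{-\theta_0}$. Then $\Theta(q)=c_0\big(C_{KE}(q)/c_0\big)^{(1-\theta_0)/(\theta-\theta_0)}$. Let $q_0<q_1<q$, and let $\theta_1$ correspond to $q_1$. Interpolating between \eqref{LT} and \eqref{KE} by H\"older's inequality gives
$$C_{KE}(q_1)/c_0\le\big(C_{KE}(q)/c_0\big)^{(\theta_1-\theta_0)/(\theta-\theta_0)}.$$
Hence $\Theta(q_1)\le\Theta(q)$. Moreover, $\theta_1<\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{main1} (1)}
A non-negative extremizer exists by \cite[Theorem 1.2]{HKY}. If all non-negative extremizers have rank one, the assertions follow from the description of the extremizers of \eqref{GN}. By Lemmas \ref{criterion} and \ref{mono}, it remains to verify \eqref{crit} at $\kappa=\kappa_d$. We do so using
\begin{equation}\label{trial}
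C_{KE}(q)\ge\frac{\|w_s\|_{2q}^2}{\|w_s\|_2^{2(1-\theta)}\|\nabla w_s\|_2^{2\theta}}.
\end{equation}

\emph{Dimensions $3$, $4$ and $5$.} Here $\kappa=\frac14$ and $a\theta_0=\frac13$. The last column of the table is the lower bound for the left side of \eqref{crit} that results from \eqref{LT}, \eqref{Sob} and \eqref{trial}.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc|ccc|c}
d&q&\theta&1+a&s&\|w_s\|_2^2&\|\nabla w_s\|_2^2&\|w_s\|_{2q}^{2q}&\\ \hline
3&\frac73&\frac67&\frac{14}9&\frac32&\frac14\pi^2&\frac{27}{64}\pi^2&\frac{21}{512}\pi^2&1.007\\
4&\frac95&\frac89&\frac32&\frac32&\frac12\pi^2&\frac34\pi^2&\frac{25}{374}\pi^2&1.07\\
5&\frac{11}7&\frac{10}{11}&\frac{22}{15}&\frac74&\frac8{15}\pi^2&\frac{28}{27}\pi^2&\frac{64}{945}\pi^2&1.05
\end{array}$$
In the closest case, $d=3$, the cube of the exact lower bound is $\frac{512}{315}\,2^{-2/3}>1$.

\emph{Dimensions $d\ge6$.} Here $\kappa=\frac2{d+2}$, and
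$$1+a=q,\quad a\theta_0=\frac2d,\quad q\theta=1+\frac2d,\quad q(1-\theta)=\frac4{d^2},\quad q(d-2)=d-\frac8{d^2}.$$
We take $s=\frac{d-2}2$, for which $\|\nabla w_s\|_2^2=d(d-2)I(d)$ and $\|w_s\|_2^2=\frac{4(d-1)}{d-4}I(d)$. Then \eqref{trial} gives
$$Z:=\big(\theta\,\Theta(q)S\big)^{-d/2}\le\theta^{-d/2}\,\frac SK\Big(\frac{4(d-1)}{d-4}\Big)^{2/d}\Big(\frac{I(d)}{I(d-8/d^2)}\Big)^{d/2}.$$
We must show that $Z<2$.

First, $\theta^{-d/2}\le e^{2/(d+2)}$. Second, $\log I$ is convex. Since $(\log\Gamma)''(x)\ge\frac1x+\frac1{2x^2}$, we have $-(\log I)'(d)\ge\log2+\frac1{2d}$. The last factor above is therefore at most $4^{-2/d}e^{-2/d^2}$. Third, Stirling's bound $d!\ge\sqrt{2\pi d}\,(d/e)^d$ gives
$$\frac SK=\Big(\frac43\Big)^{1/d}\frac{d^2-4}4\Big(\frac2{d!}\Big)^{2/d}\le\frac{e^2}4\,e^{-4/d^2}\Big(\frac8{3\pi d}\Big)^{1/d}.$$
Thus $\log Z\le2-\log4+\eta_d$, where
$$\eta_d=\frac2{d+2}+\frac2d\log\frac{d-1}{d-4}-\frac6{d^2}-\frac1d\log\frac{3\pi d}8.$$
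We have $\eta_6<0.063$. For $d\ge7$ we use $\log\frac{3\pi d}8>2.1$ and $\frac{d-1}{d-4}\le2$, which give
$$\eta_d\le\frac{1.29}d-\frac6{d^2}\le\frac{1.29^2}{24}<0.07.$$
Since $3\log2-2>0.079$, it follows that $Z<2$.\qed

\subsection{Proof of Theorem \ref{main1} (2)}
Let $C_N(q)$ be the best constant in \eqref{KE} among non-negative operators of rank at most $N$. For $d\ge3$, Frank, Gontier and Lewin \cite{FGL1,FGL2} proved that the best Lieb--Thirring constant for the sum of the lowest $N$ eigenvalues is strictly smaller than the one for the full sum. By duality, $C_N(q_0)<C_{KE}(q_0)$.

H\"older's inequality gives $\limsup_{q\downarrow q_0}C_N(q)\le C_N(q_0)$. Testing \eqref{KE} with a fixed operator gives $\liminf_{q\downarrow q_0}C_{KE}(q)\ge C_{KE}(q_0)$. Hence $C_N(q)<C_{KE}(q)$ for $q$ close to $q_0$.\qed

\section{The cubic case: Proof of Theorem \ref{main2}}

We first prove the dual statement.

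\begin{lemma}\label{dual}
Let $0\le V\in L^2(\R^3)$ be non-zero, and put $x_j=\A k_j/\int V^2$. Then
$$x_1^2+\frac18\sum_{j\ge2}x_j^2\le1,\qquad\sum_jx_j^4\le1,\qquad\sum_jx_j^2\le\frac{21}{16}.$$
\end{lemma}

\begin{proof}
By \eqref{half} and \eqref{Abound}, $\sum_jx_j\le\frac{27\pi}{28\sqrt3}<\frac74$. By Lemma \ref{nodal} and Theorem \ref{two},
$$x_1\le1,\qquad x_2\le\min\{\tfrac12,\,19(1-x_1)\}.$$
In particular, $(x_j)$ is weakly majorized by $(1,\frac12,\frac14,0,\dots)$. This proves the third bound.

Put $R=x_2(\frac74-x_1)$. Then $\sum_{j\ge2}x_j^2\le R$ and $\sum_{j\ge2}x_j^4\le R/4$. It suffices to show that
\begin{equation}\label{R}
x_1^2+R/8\le1,\qquad x_1^4+R/4\le1.
\end{equation}
If $x_1\ge\frac{37}{38}$, then $R\le\frac{59}4(1-x_1)$. In this case \eqref{R} follows from $\frac{59}{32}\le1+x_1$ and $\frac{59}{16}\le(1+x_1)(1+x_1^2)$.

If $x_1\le\frac{37}{38}$, we use $R\le\frac12(\frac74-x_1)$. The resulting upper bounds in \eqref{R} are convex in $x_1$. They are smaller than $0.997$ at $x_1=0$ and at $x_1=\frac{37}{38}$, hence on the whole interval.
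\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By monotone convergence, we may assume that $\gamma\ne0$ has finite rank and that $T=T(\gamma)$ is finite. Let $V$ be as in Lemma \ref{dual}. The min-max principle for sums of eigenvalues and summation by parts give
$$\int V\rho_\gamma-T\le\sum_jn_jk_j^2.$$
The three bounds of Lemma \ref{dual} correspond to the three entries in \eqref{m}, the second one through the Cauchy--Schwarz inequality. They show that $\sum_jn_jx_j^2\le m(\gamma)$. Hence
$$\int V\rho_\gamma-T\le m(\gamma)\Big(\frac1\A\int V^2\Big)^2.$$
We choose $V=\frac{4T}3\rho_\gamma/\|\rho_\gamma\|_2^2$ and obtain
\begin{equation}\label{final}
\|\rho_\gamma\|_2^2\le\frac{16}{3\sqrt3\,\A}\,m(\gamma)^{1/2}\,T^{3/2}.
\end{equation}
This is \eqref{cubic}. For $\gamma=|Q\rangle\langle Q|$ we have $m(\gamma)=\|Q\|_2^2$, and equality holds.
\end{proof}

\section{Global versus blowup dichotomy: Proof of Theorem \ref{main3}}

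We use three facts from \cite[Section 7]{HKY}:
\begin{enumerate}
\item the system \eqref{CNLS} is locally well-posed for data with $\Tr\gamma_0+T(\gamma_0)<\infty$, and a solution continues as long as $T(\gamma(t))$ stays bounded;
\item the energy and the eigenvalues $n_j$ are conserved;
\item solutions of finite variance satisfy $\partial_t^2\int|x|^2\rho_\gamma=24\E(\gamma)-4T(\gamma)$.
\end{enumerate}
The argument is that of \cite{HR,HKY}, with \eqref{final} as the new input.

Write $M=M(Q)=\A/4$, so that $\|\nabla Q\|_2^2=3M$ and $E(Q)=M/2$. The quantity $m=m(\gamma(t))$ does not depend on $t$. Put
$$y(t)=\frac{m\,T(\gamma(t))}{3M^2}.$$
Then \eqref{final} reads $m\|\rho_{\gamma(t)}\|_2^2\le4M^2y(t)^{3/2}$. By the hypothesis on the energy,
$$\frac32y(t)-y(t)^{3/2}\le\frac{m\,\E(\gamma_0)}{M^2}<\frac12.$$
The left side equals $\frac12$ at $y=1$. So the continuous function $y$ never takes the value $1$.

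If $y(0)<1$, then $y(t)<1$ on the maximal interval of existence. The kinetic energy stays bounded, and the solution is global.

If $y(0)>1$, then $y(t)>1$ on that interval. For data of finite variance,
$$m\,\partial_t^2\int|x|^2\rho_{\gamma(t)}=24m\,\E(\gamma_0)-12M^2y(t)\le24\big(m\,\E(\gamma_0)-M(Q)E(Q)\big)<0.$$
A non-negative function cannot satisfy such a bound on a half-line. The interval of existence is therefore bounded in both directions.\qed

\end{document}
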